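# Conformal Domain Walls between Arbitrary AdS$_3$ Gravities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cobordism conjecture requires a domain wall between any two AdS gravities, and Ooguri and Takayanagi argued that one can be built from a junction with a third CFT. We prove that, for two-dimensional CFTs, no third theory is needed when the gravitational anomalies match. Any two such theories are joined by a conformal interface, and by a topological one if both central charges agree. When the anomalies differ, any CFT that carries the difference completes a static junction. We also construct walls that saturate the bounds on energy transmission. Rationality is not assumed, and the wall is allowed to have a continuous spectrum.

---

McNamara and Vafa [1] proposed that quantum gravity has no non-trivial cobordism classes. Any two consistent theories should then be separated by a domain wall, and any one theory should be able to end on a brane. In AdS, such walls and branes are dual to conformal interfaces and boundaries [2]. This raises a question in field theory: which pairs of CFTs admit a conformal interface?

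In two dimensions there is a known obstruction. If CFT$_1$ and CFT$_2$ have left and right central charges $(c_1,\bar c_1)$ and $(c_2,\bar c_2)$, an interface can exist only when

$$k=(c_1-\bar c_1)-(c_2-\bar c_2) \tag{1}$$

vanishes [3, 4]. Ooguri and Takayanagi [4] argued that the wall in AdS survives for $k\neq0$, because a third theory, CFT$_3$, can absorb the mismatch at a junction. Their general argument for the existence of CFT$_3$ uses a second copy of the theories being joined, even when $k=0$. It guarantees neither a static configuration nor any transmission between the two sides. We will show that $k$ is the only obstruction, and remove these three limitations.

Existence theorems have so far required special structure. Carpi, Kawahigashi and Longo [5], working in the framework of Longo and Rehren [6], added a boundary to any CFT whose left and right chiral algebras are the same completely rational theory. Transmitting interfaces were constructed for finite-index extensions of a common chiral algebra in [7], and for discrete infinite-index extensions in [8]. Gui [9] recently dropped rationality for Cardy-type theories, whose bulk is itself built from the chiral algebra. These results do not cover an arbitrary given CFT with $c>1$, for which the only chiral algebra available may be Virasoro. We start from the boundary state used in [5]. The proof there relies on finite index and strong additivity, and we will need a different one.

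We first make the question precise. Set $u=t+x$ and $v=t-x$ on the cylinder $x\sim x+2\pi$. A *diamond* is a region $O=I\times J$, in which $u$ and $v$ range over open intervals $I$ and $J$ shorter than $2\pi$. Let $G$ be the group of diffeomorphisms of $\mathbb R$ commuting with translation by $2\pi$. It contains the universal cover of the Möbius group, denoted Möb. A CFT $X$ assigns to each diamond a von Neumann algebra $X(O)$ on a separable Hilbert space $\mathcal H$, with the usual properties:

(i) $X(O)$ grows with $O$, and spacelike separated algebras commute.

(ii) Commuting stress tensors $T(u)$ and $\bar T(v)$, with central charges $c$ and $\bar c$, generate a strongly continuous, positive-energy projective representation $U$ of $G\times G$. It moves the algebras covariantly.

(iii) For smooth real periodic $f$, the operator $e^{iT(f)}$ lies in $X(I\times J)$ if $f$ is supported in $I$ modulo $2\pi$. It commutes with $X(I\times J)$ if $f$ vanishes on $I$. The same holds for $\bar T$ and $J$.

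(iv) There is a unique Möbius-invariant vacuum $\Omega$, and it is cyclic and separating for each $X(O)$.

We normalize stress tensors to have zero vacuum expectation value. Fermions are allowed, with commutators and tensor products graded. The theory is *split* if a type I factor lies between $X(O)$ and $X(O')$ whenever $\overline O\subset O'$. We use this standard regularity property only to make the vacuum of the wall unique.

Now consider the strip $0<x<\pi$. Call a diamond *interior* if its closure lies in the strip. This means $J<I<J+2\pi$, where $<$ orders the closures of the intervals. Write $\alpha_\gamma=\mathrm{Ad}\,U(\gamma,\gamma)$ for $\gamma\in G$. Adapting [5, 6], we define a *conformal boundary condition* to be a family of faithful normal representations $\pi_O$ of the interior algebras $X(O)$, on one Hilbert space $\mathcal K$, such that:

(a) $\pi_{O'}$ extends $\pi_O$ whenever $O\subset O'$.

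(b) For $f$ supported in an arc, $\pi_O(e^{iT(f)})$ and $\pi_O(e^{i\bar T(f)})$ are one and the same operator $e^{i\Theta(f)}$, whichever interior diamonds are used to define them.

(c) A strongly continuous unitary representation $V$ of Möb implements $\alpha$. Its Hamiltonian $H$ is non-negative. It has an invariant unit vector $\Omega_{\mathcal K}$ that is cyclic for the von Neumann algebra $\mathcal R$ generated by all the $\pi_O$.

Two spacelike separated interior diamonds lie in a common interior diamond, so (a) implies locality. Condition (b) says that $T=\bar T$ at $x=0$ and at $x=\pi$, so that no energy leaves the strip. Condition (c) makes the configuration static and stable.

A junction of $n$ theories is a boundary condition for $X=X_1\otimes\cdots\otimes X_n$. Let the leg $X_r$ have stress tensors $T_r,\bar T_r$, with central charges $p_r,q_r$. The *transmission matrix* $\tau$ is defined in the state $\Omega_{\mathcal K}$ by

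$$\langle T_r(u)\,\bar T_s(v)\rangle=\tau_{rs}\,D(u-v), \tag{2}$$

where $D$ is the two-point function of a stress tensor with $c=1$. The entry $\tau_{rs}$ measures the energy sent from leg $r$ into leg $s$. Energy conservation and the averaged null energy condition require [10]

$$\tau_{rs}\geq0,\qquad \sum_s\tau_{rs}=p_r,\qquad \sum_r\tau_{rs}=q_s . \tag{3}$$

Finally, let $\mathcal U=\{1-\frac{6}{\ell(\ell+1)}:\ell=2,3,\dots\}\cup[1,\infty)$ be the set of unitary central charges [11]. It contains every non-negative half-integer.

**Theorem.** *Every solution of (3) with entries in $\mathcal U$ is the transmission matrix of a conformal boundary condition for $X_1\otimes\cdots\otimes X_n$. If $\tau_{rs}=p_r=q_s$ for some $r,s$, then $T_r=\bar T_s$ on both boundaries. If $X$ is split, the boundary condition can be chosen so that $\Omega_{\mathcal K}$ is its only invariant state. In particular, taking $n=1$, a CFT has a conformal boundary condition if and only if $c=\bar c$.*

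The "only if" statement is the known obstruction. Conjugating $T(f)$ by $e^{iT(g)}$ gives the transported stress tensor plus $c$ times a Schwarzian term. This term is non-zero for suitable $f$ and $g$ supported in a common arc. By (b) and faithfulness, it must equal $\bar c$ times the same term.

For existence we use four published facts. In the first three, $C$ is a non-trivial finite tensor product of vacuum Virasoro theories on the circle.

(F1) The algebras $C(I)$ are type III factors, for which the vacuum is cyclic and separating. They obey Haag duality, $C(I)'=C(I')$, where $I'$ is the complementary arc [12].

(F2) For arcs with disjoint closures, multiplication extends to an isomorphism of the von Neumann tensor product $C(I)\otimes C(J)$ onto $C(I)\vee C(J)$ [13].

(F3) In any locally normal representation of $C$, there is a unique continuous representation of Möb that implements covariance and lies in the von Neumann algebra generated by $C$. It has positive energy [14].

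(F4) $G$ is generated by flows of vector fields supported in arcs of any given small length [15].

The construction attaches $X$ to an auxiliary chiral theory. Let $C$ be the product of vacuum Virasoro theories with stress tensors $\theta_{rs}$ and central charges $\tau_{rs}$. We may assume $\tau\neq0$, since otherwise $X$ is trivial. Denote the Hilbert space and vacuum of $C$ by $\mathcal H_C$ and $\Omega_C$. Let $U_C$ be the projective representation of $G$ generated by $\theta=\sum\theta_{rs}$.

Inside $X$, let $A(I)$ be generated by all the $T_r$ in $I$, and $\bar A(J)$ by all the $\bar T_s$ in $J$. Put $M(O)=A(I)\vee\bar A(J)\subset X(O)$. These stress tensors generate from $\Omega$ a subspace $\mathcal H_0$, the tensor product of their vacuum modules. Let $e$ be the projection onto it. Since $\Omega$ is separating, restriction to $\mathcal H_0$ identifies $M(O)$ with the type III factor $A(I)\otimes\bar A(J)$.

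We need two maps. First, for $b\in X(O)$, property (iii) shows that $ebe$ commutes with $A(I')$ and $\bar A(J')$. By Haag duality on $\mathcal H_0$, there is a unique $E(b)\in M(O)$ with

$$e\,b\,e=E(b)\,e . \tag{4}$$

Second, consider the substitution

$$T_r\mapsto\sum_s\theta_{rs},\qquad \bar T_s\mapsto\sum_r\theta_{rs}. \tag{5}$$

By (3), the row sums are commuting stress tensors with central charges $p_r$. They therefore generate from $\Omega_C$ the same module that the $T_r$ generate from $\Omega$. Both vacua are separating, so (5) extends to a normal embedding $A(I)\to C(I)$. In the same way it gives a normal embedding $\bar A(J)\to C(J)$. For an interior diamond, the arcs $I$ and $J$ have disjoint closures on the circle. Hence (F2) combines the two maps into a normal embedding

$$m:M(O)\to C(I)\vee C(J).$$

It sends both $T$ and $\bar T$ to $\theta$, and this is where anomaly cancellation is used. Neither $E$ nor $m$ changes when $O$ is enlarged.

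For each interior $O$, define a form on the algebraic tensor product of $X(O)$ and $\mathcal H_C$ by

$$\langle b\otimes\xi,\;b'\otimes\xi'\rangle=\langle\xi,\;m(E(b^*b'))\,\xi'\rangle . \tag{6}$$

Any two normal representations of a type III factor on non-zero separable spaces are unitarily equivalent. There is thus a unitary $S_O:\mathcal H_C\to\mathcal H_0$ with $aS_O=S_O\,m(a)$ for all $a\in M(O)$. By (4), the form (6) equals $\langle bS_O\xi,\,b'S_O\xi'\rangle$, so it is positive semi-definite. Let $\mathcal K_O$ be the resulting Hilbert space, and $[b,\xi]_O$ the class of $b\otimes\xi$. The map

$$[b,\xi]_O\mapsto b\,S_O\,\xi \tag{7}$$

is an isometry from $\mathcal K_O$ to $\mathcal H$. Its range contains $X(O)\Omega$, so it is unitary. It carries left multiplication by $X(O)$ to the defining representation. Therefore $\pi_O(b')[b,\xi]_O=[b'b,\xi]_O$ is a faithful normal representation. We also read off

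$$[ba,\xi]_O=[b,m(a)\xi]_O,\qquad a\in M(O). \tag{8}$$

The essential point is that $\mathcal K_O$ does not grow with $O$. For $O\subset O'$, the map $[b,\xi]_O\mapsto[b,\xi]_{O'}$ is isometric, because (6) does not refer to the diamond. Apply (7) for $O'$ to its range. The result contains $X(O)\mathcal H_0$, which is dense by (iv). So this map is unitary.

Interior diamonds cover the strip, and the intersection of two of them is either empty or another interior diamond. The unitaries just found are compatible with composition. They are therefore the transition functions of a flat Hilbert bundle over the strip. The strip is simply connected, so there is no holonomy. Let $\mathcal K$ be the space of flat sections. Every $\mathcal K_O$ is identified with $\mathcal K$ consistently with inclusions, which proves (a). The vector $[1,\xi]_O$ is independent of $O$, and we set $\Omega_{\mathcal K}=[1,\Omega_C]$. This space is a form of Connes fusion, and transport of fusion products along paths is familiar from [16].

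We turn to the symmetry. For $\gamma\in G$, define

$$V(\gamma)\,[b,\xi]_O=[\alpha_\gamma(b),\,U_C(\gamma)\xi]_{\gamma O}. \tag{9}$$

Since $U(\gamma,\gamma)$ commutes with $e$, we have $E\alpha_\gamma=\alpha_\gamma E$. The two sides of (5) obey the same Schwarzian transformation law, so $m\alpha_\gamma=\mathrm{Ad}\,U_C(\gamma)\circ m$. Thus (9) preserves (6). It also commutes with inclusions of diamonds, so it acts unitarily on flat sections. We obtain a projective representation of $G$ that implements $\alpha$. On Möb it is a true representation, and it fixes $\Omega_{\mathcal K}$.

For $\gamma$ near the identity, $O$ and $\gamma O$ lie in a fixed interior diamond $O'$. There (7) turns the right side of (9) into $\alpha_\gamma(b)S_{O'}U_C(\gamma)\xi$. This shows that $V$ is strongly continuous.

To prove (b), fix an interval $L\subset\mathbb R$ shorter than $2\pi$, and take $a\in A(L)$ and $\bar a\in\bar A(L)$. Any two interior diamonds of the form $L\times J$ lie in a third, so they define the same operator $\pi(a)$. Likewise, all interior diamonds $I\times L$ define the same operator $\pi(\bar a)$.

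Choose $O=I\times J$ with $J<L<I<J+2\pi$. We can enlarge $I$, or alternatively $J$, to contain $L$ while keeping the diamond interior. By (iii), both $a$ and $\bar a$ commute with $X(O)$. Using (8) in the enlarged diamonds, we find

$$\pi(a)[b,\xi]_O=[b,m(a)\xi]_O,\qquad \pi(\bar a)[b,\xi]_O=[b,m(\bar a)\xi]_O . \tag{10}$$

These vectors span a dense subspace of $\mathcal K$. Hence $\pi(a)=\pi(\bar a)$ whenever $m(a)=m(\bar a)$. This is the gluing condition at $x=0$. Choosing instead $J<I<L<J+2\pi$, with $\bar a$ placed in $L-2\pi$, gives the same formulas and the gluing condition at $x=\pi$.

For $a=e^{iT(f)}$ and $\bar a=e^{i\bar T(f)}$, the two gluing conditions together relate all lifts of an arc to $\mathbb R$, which proves (b). If $\tau_{rs}=p_r=q_s$, then (5) sends both $T_r$ and $\bar T_s$ to $\theta_{rs}$, so these two are glued as well.

Next let $\gamma$ be the time-one flow of a vector field $f$ supported in $L$. It acts trivially on the algebra $X(O)$ used in (10). Comparing (9) with (10) gives $V(\gamma)=e^{i\Theta(f)}$, up to a phase. By (b), $\Theta$ defines a locally normal representation of the Virasoro theory on the circle. By (F4), $V(G)$ lies in the algebra that this representation generates. Then (F3) gives $H\geq0$.

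We now replace $\mathcal K$ by the closure of $\mathcal R\,\Omega_{\mathcal K}$, which is invariant under $V$. The vacuum state is

$$\langle\Omega_{\mathcal K},\pi_O(b)\,\Omega_{\mathcal K}\rangle=\langle\Omega_C,\,m(E(b))\,\Omega_C\rangle . \tag{11}$$

The vector $\Omega_C$ is separating for $C(I)\vee C(J)$. So if (11) vanishes on $b^*b$, then $E(b^*b)=0$, which implies $b\Omega=0$ and $b=0$. Thus $\pi_O$ remains faithful, and (c) holds. In (5), the only term shared by row $r$ and column $s$ is $\theta_{rs}$. Hence (11) gives (2) with the prescribed $\tau$.

It remains to make the vacuum unique. We first note that $\mathcal R$ is generated by any one $\pi(X(O))$ together with the time translations. These generate $e^{i\Theta(f)}$ for all $f$ of small support, and hence $V(G)$ by (F4). The claim follows because $G$ acts transitively on interior diamonds.

It follows that $\Omega_{\mathcal K}$ is cyclic for each $\pi(X(O))$. To see this, let $N$ be the closed span of $\pi(X(O_0))\Omega_{\mathcal K}$ over all $O_0$ with $\overline{O_0}\subset O$. For $\psi\perp N$ and $b\in X(O_0)$, the function $\langle\psi,e^{itH}\pi(b)\Omega_{\mathcal K}\rangle$ vanishes for small $t$. It is analytic in the upper half plane, so it vanishes identically. Thus $N$ is invariant under time translations and under $\pi(X(O_0))$. It is then invariant under $\mathcal R$, so $N=\mathcal K$.

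Let $P$ project onto the Möb-invariant vectors. Call a diamond *centered* if $-\pi<J<0<I<\pi$. Let $\delta_\lambda$ be the dilations that fix $0$ and push all other points of $(-\pi,\pi)$ toward $\pm\pi$. For centered $O$ and bosonic $b\in X(O)$, take a weak limit point $z\in\mathcal R$ of

$$\frac1\Lambda\int_0^\Lambda d\lambda\;\pi(\alpha_{\delta_\lambda}(b)),\qquad\Lambda\to\infty .$$

Dilation-invariant vectors are Möb-invariant by Mautner's lemma. The mean ergodic theorem therefore gives $z\Omega_{\mathcal K}=P\pi(b)\Omega_{\mathcal K}$.

For large $\lambda$, the diamond $\delta_\lambda O$ is spacelike to any fixed centered diamond. So $z$ commutes with the algebras of all centered diamonds. For small $t$, the operator $e^{itH}ze^{-itH}$ then commutes with $\pi(X(O))$ and agrees with $z$ on $\Omega_{\mathcal K}$. By cyclicity it equals $z$. Hence $z$ lies in the center $\mathcal Z$ of $\mathcal R$. For fermionic $b$, anticommutation gives $zz^*+z^*z=0$, so $z=0$. We conclude that

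$$P\mathcal K=\overline{\mathcal Z\,\Omega_{\mathcal K}} . \tag{12}$$

Decompose $\mathcal K$ as a direct integral over $\mathcal Z$. By (12), almost every fiber has exactly one invariant state. If $X$ is split, the fibers are locally normal by the argument of [17, Appendix C], which runs as follows. Choose an intermediate type I factor for each nested pair of interior diamonds with rational endpoints. The countably many matrix units of these factors commute with $\mathcal Z$. They therefore define compatible normal representations in almost every fiber, and these are faithful because the algebras are factors. By normality and continuity, (a)–(c) and the gluing relations need only be checked on countable dense sets. They thus hold in almost every fiber.

Finally, the vectors $[1,\xi]$ carry the representation $U_C$, whose only invariant state is $\Omega_C$. For $a\in M(O)$, this gives $P\pi(a)\Omega_{\mathcal K}=\langle\Omega_C,m(a)\Omega_C\rangle\,\Omega_{\mathcal K}$. Almost every fiber therefore has the same stress-tensor correlators, and the same $\tau$. This completes the proof. ∎

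We can now return to AdS. Suppose that $k=0$. The product of CFT$_1$ with the mirror image of CFT$_2$ has equal left and right central charges, so the theorem applies with $n=1$. Unfolding gives a theory on $\mathbb R\times S^1$, with CFT$_1$ on one half of the circle and CFT$_2$ on the other. It has a ground state and contains no third CFT. In the same way, a single theory with $c=\bar c$ has a conformal boundary, which describes a static end-of-the-world brane that reflects all energy.

These theories meet the criterion for a domain wall given in [4]. It asks that small regions on each side be described by the corresponding AdS gravity, with an error that vanishes as the regions shrink. Here the local algebras are exactly those of CFT$_1$ and CFT$_2$, so only the states need to be compared.

Let $O_j$ shrink to a point away from the wall, and let $\varphi$ be the difference between the vacuum states with and without the wall. It is a normal functional. Choose $b_j$ in the unit ball of $X(O_j)$ with $|\varphi(b_j)|$ at least half the norm of $\varphi$ on $X(O_j)$. Every weak limit point of the $b_j$ lies in $\bigcap_jX(O_j)$, which consists of scalars [18]. Since $\varphi(1)=0$, the norm tends to zero. The criterion then follows from the AdS/CFT dictionary assumed in [4].

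For $k\neq0$, apply the theorem to the product of three legs. It shows that CFT$_3$ completes a static conformal junction *if and only if*

$$\bar c_3-c_3=k . \tag{13}$$

Consequently $c_3+\bar c_3\geq|k|$, with equality when CFT$_3$ is chiral. If $2k$ is an integer, $2|k|$ free Majorana–Weyl fermions suffice. If $k$ is a multiple of 8, so do $|k|/8$ copies of $(E_8)_1$. The size of the third theory is thus set by the mismatch alone, however large the two AdS radii are.

The wrapped M5 branes considered in [4] give an example. Their anomaly is $c-\bar c=-\frac12c_2\cdot q$, where $c_2$ now denotes the second Chern class and $q$ the magnetic charge [19]. Granting (i)–(iv) for these theories, two of them are joined with the help of $|\Delta(c_2\cdot q)|$ free chiral fermions. This number is linear in the charges, whereas the central charges are cubic.

It was pointed out in [4] that a wall may transmit nothing, since the interface operator can have rank one. The theorem avoids this as well. Take CFT$_3$ to be chiral, or absent if $k=0$. Legs 1 and 2 have $(p_1,q_1)=(c_1,\bar c_1)$ and $(p_2,q_2)=(\bar c_2,c_2)$. The largest transmission allowed by (3) is

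$$\tau_{12}=\min(c_1,c_2),\qquad\tau_{21}=\min(\bar c_1,\bar c_2). \tag{14}$$

Put $d=c_1-c_2$ and $\bar d=\bar c_1-\bar c_2$, so that $k=d-\bar d$. We may assume $k\geq0$, since exchanging left- and right-movers reverses its sign and transposes $\tau$. Then $(p_3,q_3)=(0,k)$, and (14) is completed to a solution of (3) by

$$\begin{aligned}
&\tau_{11}=\bar d,\quad \tau_{13}=k &&\text{if } d\geq\bar d\geq0,\\
&\tau_{13}=d,\quad \tau_{23}=-\bar d &&\text{if } d\geq0\geq\bar d,\\
&\tau_{22}=-d,\quad \tau_{23}=k &&\text{if } 0\geq d\geq\bar d,
\end{aligned}$$

with all other entries zero. Hence, whenever $|d|$, $|\bar d|$ and $|k|$ lie in $\mathcal U$, one wall has both the smallest possible third theory and the largest possible transmission in both directions. The condition holds, for example, whenever the central charges are half-integers. The kernel $D(u-v)$ has infinite rank, so correlations across such a wall have infinite rank too.

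If $d=\bar d=0$, both components of the stress tensor are continuous across the wall. Thus *any two CFTs with the same central charges are joined by a topological interface*. Before the decomposition into fibers, (11) becomes

$$\langle b_1b_2\rangle=\langle\Omega_1,\;b_1\,\mathcal I\,b_2\,\Omega_2\rangle . \tag{15}$$

Here $\mathcal I$ identifies the Virasoro vacuum modules of the two theories and annihilates all other modules. In the bulk, it carries every state of boundary gravitons in one AdS space to the same state in the other. Similarly, for $n=1$ the state (11) is the Lorentzian form of the vacuum Ishibashi state. In rational theories, the analogous state is known to be a positive combination of elementary boundary states [5, 20].

We have not proved that the wall is compact. Conditions (a)–(c) do not require $\mathrm{Tr}\,e^{-\beta H}<\infty$, and our walls may have a continuous spectrum, like the Friedan–Janik boundaries of the compact boson [21]. Whether a compact wall always exists is left open. Obstructions beyond the anomaly, such as those proposed for rational theories in [22], must rest on requirements additional to (a)–(c).

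For some topological interfaces, a continuous spectrum would be unavoidable. Suppose that all central charges exceed one and that the two theories share no primary weights except those of the vacuum. Schur's lemma then makes every topological interface operator a multiple of $\mathcal I$. The torus amplitude with $\mathcal I^\dagger\mathcal I$ inserted is the vacuum character, whose modular transform is a continuous integral of characters.

We also make no claim that the wall is semiclassical in the bulk. The method is special to two dimensions, where the stress tensor generates a universal algebra.

In summary, the gravitational anomaly is the only obstruction to a conformal interface between unitary two-dimensional CFTs, once a continuous spectrum is allowed on the interface. The domain wall predicted by the cobordism conjecture can therefore be made static for any pair of AdS$_3$ gravities with CFT duals. It needs a third theory only when the anomalies differ, and then any theory with the missing anomaly will do. Under a mild condition on the central charges, it can also transmit as much energy as unitarity permits.

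## References

[1] J. McNamara and C. Vafa, arXiv:1909.10355.

[2] A. Karch and L. Randall, hep-th/0011156; O. DeWolfe, D. Z. Freedman and H. Ooguri, hep-th/0111135; C. Bachas, J. de Boer, R. Dijkgraaf and H. Ooguri, hep-th/0111210; T. Takayanagi, arXiv:1105.5165; P. Simidzija and M. Van Raamsdonk, arXiv:2006.13943.

[3] K. Jensen, E. Shaverin and A. Yarom, arXiv:1710.07299; R. Thorngren and Y. Wang, arXiv:2012.15861; S. Hellerman, D. Orlando and M. Watanabe, arXiv:2101.03320.

[4] H. Ooguri and T. Takayanagi, "Cobordism Conjecture in AdS," arXiv:2006.13953.

[5] S. Carpi, Y. Kawahigashi and R. Longo, "How to add a boundary condition," arXiv:1205.3924.

[6] R. Longo and K.-H. Rehren, math-ph/0405067.

[7] M. Bischoff, Y. Kawahigashi, R. Longo and K.-H. Rehren, arXiv:1405.7863.

[8] S. Del Vecchio and L. Giorgetti, arXiv:1703.03605.

[9] B. Gui, arXiv:2606.30928.

[10] T. Quella, I. Runkel and G. Watts, hep-th/0611296; M. Meineri, J. Penedones and A. Rousset, arXiv:1904.10974.

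[11] D. Friedan, Z. Qiu and S. Shenker, Phys. Rev. Lett. 52, 1575 (1984); P. Goddard, A. Kent and D. Olive, Commun. Math. Phys. 103, 105 (1986).

[12] F. Gabbiani and J. Fröhlich, Commun. Math. Phys. 155, 569 (1993); R. Brunetti, D. Guido and R. Longo, Commun. Math. Phys. 156, 201 (1993).

[13] V. Morinelli, Y. Tanimoto and M. Weiner, Commun. Math. Phys. 357, 379 (2018).

[14] C. D'Antoni, K. Fredenhagen and S. Köster, Lett. Math. Phys. 67, 239 (2004); M. Weiner, math-ph/0507066.

[15] This follows from fragmentation and the simplicity of the group of compactly supported diffeomorphisms of an interval. See A. Banyaga, *The Structure of Classical Diffeomorphism Groups* (Kluwer, 1997).

[16] A. Wassermann, Invent. Math. 133, 467 (1998); B. Gui, arXiv:1812.04470.

[17] Y. Kawahigashi, R. Longo and M. Müger, Commun. Math. Phys. 219, 631 (2001).

[18] J. E. Roberts, Commun. Math. Phys. 37, 273 (1974).

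[19] P. Kraus and F. Larsen, hep-th/0508218.

[20] E. M. Brehm and I. Runkel, arXiv:2112.01563.

[21] R. A. Janik, hep-th/0109021; see also Y. Choi, H. T. Lam and B. C. Rayhaun, arXiv:2610.40818.

[22] R. Liu and W. Ye, "Higher obstructions to conformal boundary conditions and lattice realizations," arXiv:2411.11757.
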